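# Solving Fair Planning Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In fully observable nondeterministic (FOND) planning, the environment is commonly assumed to be *state-action fair*: an action applied infinitely often in a state produces each of its outcomes there infinitely often. For fixed temporal goals, the complexity of planning under this assumption was only known to lie between EXPTIME and NEXPTIME. The same gap was left for reachability goals under *conditional* fairness, known as FOND⁺ planning.

We close both gaps. State-action fair planning is NEXPTIME-complete for one fixed goal over three propositions, read either in LTL or in LTLf. FOND⁺ planning is EXPTIME-complete, as conjectured by Rodriguez, Bonet, Sardiña and Geffner. The latter bound comes from a Zielonka-type algorithm for games whose live edges depend on the play.

We also determine where the hardness begins. Every automaton that monitors a goal has a *depth*. State-action fair planning stays in EXPTIME up to depth two, and every automaton of larger depth supports a NEXPTIME-complete goal.

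## 1 Introduction

*FOND planning* asks for a policy that achieves a goal although actions have several possible outcomes. *Fairness* expresses that retrying an action eventually produces each of them. For reachability goals, the policies that succeed under fairness are the strong cyclic plans [5]. Deciding their existence is EXPTIME-complete for compactly represented domains [11]. Two natural extensions are less well understood.

The first allows *temporal goals*. Aminof, De Giacomo and Rubin [2] showed that the usual approach, which imposes fairness on the product of the domain with an automaton for the goal, is incorrect for state-action fairness. They gave a correct algorithm and determined the complexity in the size of the goal. In the size of the domain, their algorithm gives NEXPTIME, and the gap to the EXPTIME lower bound remained open. The exact complexity of fair LTL planning, with additional environment assumptions, had already been asked for in [1].

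The second allows *conditional fairness*, under which certain actions are fair provided that certain others occur only finitely often. This model, FOND⁺, subsumes strong, strong cyclic and qualitative numerical planning. Rodriguez et al. [12, Thm. 22 of the arXiv version] showed that it is EXPTIME-hard and in NEXPTIME, and conjectured that it is EXPTIME-complete.

Both problems are Rabin games with exponentially many pairs, since every transition contributes its own fairness requirement. Faster parity solvers such as [15] do not help directly, because the translation to parity games is exponential in the number of pairs. Banerjee et al. [4] and Hausmann et al. [7] avoid these pairs when fairness concerns a fixed set of *live edges* of the game graph. For that setting, Sağlam and Schmuck [13] describe the strategies of the fair player by subgraphs, called *templates*. They observe that this player's winning region has a core that wins even when all its live edges are taken. Zielonka's recursion can search for the core with a cheap overapproximation of the opponent's attractor, in which the opponent chooses the live edges. We take this idea to planning, where the live edges may depend on the play and several vertices may share one fairness requirement.

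The ***main contribution*** of this paper is the exact domain complexity of state-action fair planning. It is NEXPTIME-complete, and NP-complete for explicit domains (Thm. 14). Unless EXPTIME = NEXPTIME, the product approach therefore cannot be repaired by any polynomial compilation into strong cyclic planning. We complement this with a dichotomy for goal automata (Thm. 15). Its tractable side rests on cores. Its hard side exploits the sharing of fairness requirements.

The ***second contribution*** is a proof of the FOND⁺ conjecture (Cor. 13). We extend the search for cores to games in which the colours seen infinitely often determine which edges are live. The depth of the resulting recursion is the number of colours, regardless of the number of live edges.

## 2 Preliminaries

**Domains.** A *domain* has finite sets of fluents and actions, a set $S$ of states (valuations of the fluents), an initial state $s_0$, and outcome sets $T(s,a)\subseteq S$. An action $a$ is *applicable* in $s$ if $T(s,a)\neq\emptyset$. A *transition* is a triple $(s,a,s')$ with $s'\in T(s,a)$. We assume that every state is reachable and has an applicable action.

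An *explicit* domain lists its transitions. A *compact* domain gives each action a precondition and a list of alternative effects, all conjunctions of literals. Our upper bounds for compact domains hold for any representation that can be expanded in exponential time.

**Fairness.** A *trace* is an infinite sequence $s_0a_0s_1a_1\ldots$ of consecutive transitions. It is *fair for* a set $A$ of actions if, for all transitions $(s,a,s')$ with $a\in A$, infinitely many occurrences of $sa$ imply infinitely many of $sas'$. It is *state-action fair* if it is fair for all actions. It satisfies the *conditional assumption* $A/B$ if it is fair for $A$ or contains infinitely many actions from $B$.

**Goals and policies.** An LTL goal is evaluated on the word $(s_0,a_0)(s_1,a_1)\ldots$. An LTLf goal holds if some finite prefix satisfies it, where $\bigcirc$ is the strong next operator. A *policy* maps each finite history to an applicable action. It *solves* a problem if all of its traces that satisfy the fairness assumptions satisfy the goal. *Domain complexity* is the complexity of deciding solvability when the goal is fixed.

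**Monitors.** A *monitor* $M=(Q,q_{\rm init},\delta)$ is a deterministic finite automaton without an acceptance condition, all of whose states are reachable. It reads valuations of a designated set of fluents, which we call *labels*. Along a trace it is in state $q_i=\delta(q_{i-1},s_i)$ at position $i$, where $q_{-1}=q_{\rm init}$.

An *$M$-goal* is a Boolean combination of formulas $\square\lozenge\beta$ and $\beta\,\mathsf U\,\beta'$, where $\beta,\beta'$ are propositional statements about $(s_i,q_i,a_i)$. Every $\omega$-regular property of the fluents is an $M$-goal for some $M$.

**Definition 1 (Depth).** The *depth* of $M$ is the least $d\geq0$ such that any two paths of length $d$ that lie in the same strongly connected component (SCC) of $M$ and read the same word end in the same state. It is $\infty$ if there is no such $d$.

If this property holds for $d$, it holds for all larger lengths. A monitor whose only cycles are self-loops has depth 0. A monitor that stores the last $d$ labels, and may also move to absorbing states, has depth at most $d$.

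**Games.** A game is played by Even and Odd on a finite graph $G=(V,V_{\rm Even},V_{\rm Odd},E)$ without dead ends. We write $\Lambda$ for a player and $\neg\Lambda$ for the opponent. A winning condition declares each set of edges *good* for exactly one player. A play $\pi$ is won by the player for whom the set $\mathrm{Inf}(\pi)$ of edges taken infinitely often is good. For $I\subseteq E$, let $V(I)$ be the set of sources of edges in $I$.

A subgraph without dead ends is again a game, always with the *same* winning condition. A set $X\subseteq V$ is a *subgame* if the induced graph $G[X]$ has no dead ends, and $W_\Lambda(X)$ is the winning region of $\Lambda$ in it. A set $Y\subseteq X$ is a *$\Lambda$-trap in $X$* if it is a subgame and no $\Lambda$-vertex of $Y$ has an edge to $X\setminus Y$. The attractor $\mathsf{Attr}_\Lambda(X,R)$ consists of the vertices from which $\Lambda$ can force a visit to $R$ in $G[X]$. Its complement in $X$ is a $\Lambda$-trap.

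We use four standard facts. For the first three see [9, 14], and for the last see [6, 8].

- **(G1)** The two winning regions partition $X$. The region $W_\Lambda(X)$ is a $\neg\Lambda$-trap in which $\Lambda$ wins from every vertex.
- **(G2)** If $Y$ is a $\neg\Lambda$-trap in $X$, then $W_\Lambda(Y)\subseteq W_\Lambda(X)$.
- **(G3)** If $R\subseteq W_\Lambda(X)$ and $N=\mathsf{Attr}_\Lambda(X,R)$, then $W_\Lambda(X)=N\cup W_\Lambda(X\setminus N)$.
- **(G4)** A *Rabin condition* is a list of pairs of edge sets. It requires $\mathrm{Inf}(\pi)$ to meet the first set and avoid the second set of some pair. A player who wins with a Rabin condition has a positional winning strategy, and such a strategy can be verified in polynomial time.

**The product graph.** Fix a domain and an $M$-goal $\psi$. Each subformula $\beta\,\mathsf U\,\beta'$ has a *status*, initially pending. A pending status becomes true when $\beta'$ holds, and false when neither $\beta$ nor $\beta'$ holds. It then never changes again.

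Even's vertices are triples $(s,q,z)$, where $z$ is a vector of statuses. Even picks an applicable action $a$ and moves to $(s,q,z',a)$, where $z'$ is updated according to $(s,q,a)$. Odd then picks $s'\in T(s,a)$ and moves to $(s',\delta(q,s'),z')$. We say that this vertex of Odd lies *over* $(s,a)$ and that this edge lies *over* $(s,a,s')$. Plays from the initial vertex correspond to traces, and strategies of Even correspond to policies.

Each subformula $\square\lozenge\beta$ gives a *colour* to the Odd vertices satisfying $\beta$. Each until-subformula gives a colour to the Odd vertices where its status is true. The colours seen infinitely often determine the truth of $\psi$. Let $\mathcal F$ be the family of colour sets that make $\psi$ true.

## 3 Strategy Templates and Their Cores

In the templates of [13], a vertex of Odd that lies on a cycle keeps all of its live edges. In a product graph, a fair environment can do with less, as the following example from [2] shows.

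**Example 2.** A domain has one action and three states $l,m,r$. From $l$ and $r$ it moves to $m$, and from $m$ it moves to $l$ or $r$. The goal is $\lozenge(l\wedge\bigcirc\bigcirc l)$, which has a monitor of depth 2. The trace $(l\,m\,r\,m)^\omega$ is state-action fair and violates the goal. Its cycle in the product contains two copies of $m$, and each copy supplies only one of the two outcomes.

We therefore use a more liberal notion of template, which leaves fairness to the winning condition.

**Definition 3 (Templates and cores).** A *$\Lambda$-template* in a subgame $X$ is a nonempty subgraph $H=(U,E')$ of $G[X]$ without dead ends, in which every vertex of $\neg\Lambda$ keeps all its edges of $G[X]$. It is *winning* if $\Lambda$ wins the game on $H$ from every vertex. A *$\Lambda$-core* is a winning $\Lambda$-template that is strongly connected and whose entire edge set $E'$ is good for $\Lambda$.

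The vertex set of a winning $\Lambda$-template is a $\neg\Lambda$-trap contained in $W_\Lambda(X)$. The next theorem gives a converse. Its proof is the rotation argument of McNaughton [9] and Zielonka [14], applied to edges.

**Theorem 4 (Existence of cores).** If $W_\Lambda(X)\neq\emptyset$, then $X$ contains a $\Lambda$-core.

*Proof.* By (G1), $W_\Lambda(X)$ induces a winning template. Choose a winning template $H=(U,E')$ with the fewest edges. A bottom SCC of $H$ is again a winning template, so $H$ is strongly connected.

Suppose that $E'$ is good for $\neg\Lambda$. For $e\in E'$, let $N_e$ be the set of vertices from which $\neg\Lambda$ can force, within $H$, that $e$ is taken. Let $H_e$ result from $H$ by deleting $N_e$ and $e$. A vertex of $\neg\Lambda$ outside $N_e$ loses no edge, and a vertex of $\Lambda$ outside $N_e$ retains at least one. So $H_e$ is empty or a template. If $\Lambda$ won anywhere in $H_e$, its winning region there would induce a smaller winning template. Hence $\neg\Lambda$ wins everywhere in $H_e$.

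Let $\neg\Lambda$ take the edges of $E'$ as targets in cyclic order. With target $e$, it follows a winning strategy for $H_e$ until $e$ is taken or the play is in $N_e$. In the latter case it forces $e$. Once $e$ is taken, it turns to the next target.

If the target changes infinitely often, then $\mathrm{Inf}(\pi)=E'$. Otherwise a suffix of the play stays in some $H_e$ and follows a winning strategy there. In both cases $\neg\Lambda$ wins, although $H$ is winning for $\Lambda$. This is a contradiction. ∎

The depth of the monitor limits the sharing seen in Ex. 2.

**Lemma 5.** Let $H$ be a strongly connected subgraph of the product graph with at least one edge.

1. If $M$ has depth at most 1, then $H$ has at most one vertex over each pair $(s,a)$.
2. If $M$ has depth at most 2, then all edges of $H$ over the same transition end in the same vertex.

*Proof.* The statuses are constant on $H$. The monitor states and monitor transitions that occur in $H$ lie in one SCC $K$ of $M$.

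Going backwards in $H$ shows that the monitor state of a vertex over $(s,a)$ is the end of a path in $K$ that reads the label of $s$. Consequently, the monitor state at the end of an edge over $(s,a,s')$ is the end of a path in $K$ that reads the labels of $s$ and $s'$. Both claims now follow from Def. 1. ∎

## 4 Zielonka's Algorithm for Conditionally Fair Games

We first define the games and the algorithm. We then bound its running time, prove it correct, and apply it to planning.

**Definition 6.** A *conditionally fair game* consists of

- a game graph in which each vertex carries a subset of $k$ colours,
- a family $\mathcal F$ of colour sets, and
- for each colour set $D$, a set $L(D)$ of *live edges* leaving vertices of Odd.

Write $\gamma(X)$ for the set of colours occurring in $X$. An edge set $I$ with $D=\gamma(V(I))$ is good for Odd if and only if $D\notin\mathcal F$ and $I$ contains every edge of $L(D)$ whose source is in $V(I)$.

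The sets $L(D)$ always refer to the whole graph. Thus a live edge that leaves a subgame still counts against Odd. We assume that membership in $\mathcal F$ and in $L(D)$ can be tested in polynomial time.

### 4.1 The Algorithm

Call $Y$ *$D$-closed* if every edge of $L(D)$ that starts in $Y$ ends in $Y$. The vertex set of an Odd-core with colour set $D$ is $D$-closed. When looking for such a core, we may therefore let Even choose the edges of $L(D)$, as is done for fixed live edges in [13].

Let $\mathsf{Attr}^D(X,R)$ be the least set $N$ with $R\subseteq N\subseteq X$ that contains

- every Even vertex of $X$ with an edge into $N$,
- every Odd vertex of $X$ whose edges in $G[X]$ all lead into $N$, and
- every Odd vertex of $X$ with an edge of $L(D)$ leading into $N$ or out of $X$.

**Lemma 7.** For a subgame $X$, the set $X\setminus\mathsf{Attr}^D(X,R)$ is the largest $D$-closed Even-trap in $X$ that is disjoint from $R$.

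*Proof.* None of the three rules applies to a vertex of this set, so it is a $D$-closed Even-trap. If $U$ is any such trap disjoint from $R$, then no rule can add a first vertex of $U$ to $N$. ∎

Even need not win from $\mathsf{Attr}^D(X,R)$, even if it wins from $R$. We use this set only to narrow the search for a core. Below, $X_c$ denotes the set of vertices of $X$ with colour $c$.

**Algorithm 1.**

```
SOLVE(X):
    W ← ∅
    repeat
        R ← FIND(X)
        N ← Attr_Odd(X, R);  W ← W ∪ N;  X ← X \ N
    until R = ∅
    return W

FIND(X):
    D ← γ(X)
    for c in D:                          // cores that miss a colour
        R ← SOLVE(X \ Attr_Even(X, X_c))
        if R ≠ ∅: return R
    if D ∈ F: return ∅
    Y ← X \ Attr^D(X, ∅)                 // cores with all colours of D
    repeat
        for c in D:
            Z ← Y \ Attr_Odd(Y, Y_c)
            Y ← Y \ Attr^D(Y, Z \ SOLVE(Z))
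    until a full pass leaves Y unchanged
    return Y
```

**Remark 8.** The loop in SOLVE is needed even for fixed live edges. Take absorbing vertices $x$ and $z$. Add an Odd vertex $v$ with an edge to $x$ and a live edge to $z$, and an Even vertex $u$ with a self-loop and an edge to $v$. Let Even win exactly the plays that reach $z$.

The overapproximation discards $v$ and $u$. One final attractor recovers $v$ but not $u$, although Odd wins from $u$. With priority 2 on $z$ and 3 elsewhere, Alg. 1 in the arXiv version of [13], which ends with a single attractor, misses $u$ in this way. Our proofs use the idea of that algorithm but not its correctness theorem.

### 4.2 Complexity of the Algorithm

Let $n=|V|$. A call of SOLVE on a subgame with $j$ colours calls FIND at most $n+1$ times. Each call of FIND makes at most $j(n+2)$ recursive calls, all on subgames with fewer than $j$ colours. The remaining work per call is polynomial. The running time is therefore

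$$k!\,(n+2)^{2k}\cdot\mathrm{poly}(\text{input size}).\tag{1}$$

### 4.3 Correctness of the Algorithm

**Theorem 9.** For every subgame $X$, SOLVE$(X)$ returns $W_{\rm Odd}(X)$.

We use induction on the number of colours, so all recursive calls made by FIND may be assumed correct. By (G3), the theorem then follows from the next two propositions. Note that, by Lem. 7, $Y$ is a $D$-closed Even-trap in $X$ throughout FIND.

**Proposition 10.** FIND$(X)\subseteq W_{\rm Odd}(X)$.

*Proof.* A set returned in the first loop is won by Odd in an Even-trap, so (G2) applies.

Suppose that the last line returns $Y\neq\emptyset$. Then $D\notin\mathcal F$. Since the last pass changed nothing, Odd wins everywhere in the subgame
$$Z^c=Y\setminus\mathsf{Attr}_{\rm Odd}(Y,Y_c)$$
for each $c\in D$. By (G2), it suffices to give Odd a winning strategy in $G[Y]$.

Odd plays in *rounds*. A round consists of one opening move, followed by one *stage* for each $c\in D$. Stage $c$ ends as soon as the current vertex has colour $c$.

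For each of its vertices that has edges in $L(D)$, Odd keeps these edges in a cyclic order. The first time in a round that the play leaves such a vertex, Odd takes the next edge in that order. We call this a *service move*. It stays in $Y$ because $Y$ is $D$-closed.

Odd's other moves are as follows. An opening move is arbitrary within $Y$. In stage $c$, Odd follows the attractor strategy on $\mathsf{Attr}_{\rm Odd}(Y,Y_c)$ and a winning strategy on $Z^c$. The latter is restarted when the stage begins, when the play enters $Z^c$, and after each service move.

Suppose that there are infinitely many rounds. Then exactly the colours of $D$ occur infinitely often. Every vertex visited infinitely often is left in infinitely many rounds, so each of its edges in $L(D)$ is taken infinitely often. Hence Odd wins.

Otherwise some stage $c$ lasts forever, and it contains only finitely many service moves. After the last of them, the play never visits $\mathsf{Attr}_{\rm Odd}(Y,Y_c)$, since the stage would then end. So a suffix of the play stays in $Z^c$ and follows a winning strategy of Odd. ∎

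**Proposition 11.** If $W_{\rm Odd}(X)\neq\emptyset$, then FIND$(X)\neq\emptyset$.

*Proof.* By Thm. 4, $X$ contains an Odd-core $H=(U,E')$. It is also a winning template in every subgame $X'$ with $U\subseteq X'\subseteq X$. Hence $U\subseteq W_{\rm Odd}(X')$ for all such $X'$.

Suppose that $U$ misses a colour $c\in D$. As $U$ is an Even-trap, it is disjoint from $\mathsf{Attr}_{\rm Even}(X,X_c)$. The first loop therefore returns a nonempty set.

Otherwise $\gamma(U)=D$. Since $E'$ is good for Odd, we have $D\notin\mathcal F$, and $U$ is $D$-closed. Assume that the first loop does not return. We show that $U\subseteq Y$ holds from then on.

Initially this follows from Lem. 7. In an update, $Z$ is an Odd-trap in $Y$. By (G1) and (G2),
$$Z\setminus\text{SOLVE}(Z)=W_{\rm Even}(Z)\subseteq W_{\rm Even}(Y).$$
This set is disjoint from $U\subseteq W_{\rm Odd}(Y)$. Since $U$ is a $D$-closed Even-trap in $Y$, Lem. 7 shows that $U$ survives the update. ∎

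### 4.4 Planning under Conditional Fairness

**Theorem 12.** The following problem is EXPTIME-complete: given a compact domain, assumptions $A_1/B_1,\ldots,A_h/B_h$, a monitor $M$ of depth at most 1, and an $M$-goal $\psi$, decide whether a solving policy exists.

*Proof.* Take the product graph. For each $i\leq h$, give a new colour $i$ to the Odd vertices whose action is in $B_i$. Membership in $\mathcal F$ ignores these colours. Let $L(D)$ consist of all edges leaving Odd vertices whose action belongs to some $A_i$ with $i\notin D$.

For any play $\pi$, the edges in $\mathrm{Inf}(\pi)$ form a strongly connected graph. By Lem. 5(1), each pair $(s,a)$ that occurs infinitely often has exactly one vertex over it in this graph. The edges leaving that vertex in the product correspond bijectively to $T(s,a)$. Hence Odd wins $\pi$ exactly when the trace satisfies all assumptions and violates $\psi$.

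The number $n$ of vertices is exponential in the input size, while $k\leq h+|\psi|$. So the bound (1) is singly exponential. Hardness holds already for strong cyclic planning [11]. ∎

**Corollary 13.** Plan existence for FOND⁺ is EXPTIME-complete.

*Proof.* A FOND⁺ problem [12] consists of a compact domain, conditional assumptions, and a propositional condition $\mathit{goal}$ to be reached. Its policies depend only on the current state, and an execution that stops outside the goal is a failure.

Make goal states and dead ends absorbing, using new actions that occur in no assumption. The goal is then $\square\lozenge\mathit{goal}$. With the one-state monitor, Even's vertices in the product are just the states of the domain.

Even wins a play if $\mathit{goal}$ recurs. It also wins if, for some $i$ and some transition $(s,a,s')$ with $a\in A_i$, the pair $(s,a)$ recurs while neither that transition nor any action of $B_i$ does. Even wins in no other case, so this is a Rabin condition. By (G4), policies that depend only on the current state suffice, and Thm. 12 gives the upper bound. The lower bound is in [12]. ∎

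## 5 Planning under State-Action Fairness

From now on all actions are unconditionally fair. Consider the following goal over the fluents $\mathsf{fst}$, $\mathsf{lit}$ and $p$:
$$\varphi:=(\neg\mathsf{fst}\vee\mathit{same})\ \mathsf U\ (\mathsf{lit}\wedge\mathit{diff}),$$
where
$$\mathit{same}:=(p\wedge\bigcirc^3p)\vee(\neg p\wedge\bigcirc^3\neg p),\qquad
\mathit{diff}:=(p\wedge\bigcirc^2\neg p)\vee(\neg p\wedge\bigcirc^2p).$$
The formula is built from literals by $\wedge$, $\vee$, $\bigcirc$ and $\mathsf U$. An infinite word therefore satisfies it if and only if some finite prefix does, so its LTL and LTLf readings agree.

**Theorem 14.** State-action fair planning for the fixed goal $\varphi$ is NEXPTIME-complete on compact domains and NP-complete on explicit domains.

**Theorem 15 (Dichotomy).** Let $M$ be a monitor.

1. If $M$ has depth at most 2, then state-action fair planning for every $M$-goal is in EXPTIME on compact domains and in P on explicit domains.
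2. Otherwise there is an $M$-goal for which it is NEXPTIME-complete on compact domains and NP-complete on explicit domains.

Thm. 15 classifies monitors. A monitor of large depth also has some easy goals.

Membership in NEXPTIME is due to [2], and we recall the argument. A fixed goal has a deterministic Rabin automaton of constant size. On its product with the domain, "the goal holds or the trace is unfair" is a Rabin condition with one additional pair per transition. By (G4), the problem is in NP for explicit domains, and hence in NEXPTIME for compact ones.

We prove the lower bounds of Thm. 14 in Sec. 5.1, and the two parts of Thm. 15 in Secs. 5.2 and 5.3.

### 5.1 Construction of a Hard Domain

We start from the clause-and-literal game familiar from the NP-hardness of Rabin games [6]. The environment names a clause and the agent names one of its literals.

Here we must overcome an additional obstacle. The environment has to be free to avoid some clauses forever, although each of its choices is fair. We let it specify each bit of the clause index as the exclusive or of two coin tosses. It can then alternate both coins while keeping the bit fixed. The domain forgets the first coin before the second is tossed, and the goal obliges the agent to report the forgotten coin correctly.

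Let $\Psi$ be a 3-CNF formula. By repeating clauses, we may index them by $j\in\{0,1\}^m$. A literal is a pair $(x,b)$, which is true when the variable $x$ has value $b$. The domain $\mathcal D_\Psi$ starts in $\mathsf{sel}(\varepsilon)$ and is given by the following table. Here $u$ ranges over bit strings of length less than $m$, and $y,y',g,b,b'$ are bits.

| State | Value of $p$ | Actions and outcomes |
|---|---|---|
| $\mathsf{sel}(u)$ | 0 | one action, with outcomes $\mathsf{fst}(u,0)$ and $\mathsf{fst}(u,1)$ |
| $\mathsf{fst}(u,y)$ | $y$ | move to $\mathsf{mid}(u)$ |
| $\mathsf{mid}(u)$ | 0 | one action, with outcomes $\mathsf{snd}(u,0)$ and $\mathsf{snd}(u,1)$ |
| $\mathsf{snd}(u,y')$ | 0 | $\mathit{report}_g$, for $g\in\{0,1\}$, moves to $\mathsf{rep}(u,y',g)$ |
| $\mathsf{rep}(u,y',g)$ | $g$ | move to $\mathsf{sel}(u\cdot(g\oplus y'))$ |
| $\mathsf{sel}(j)$ | 0 | $\mathit{pick}_i$, for $i\in\{1,2,3\}$, moves to $\mathsf{lit}(x,b)$, where $(x,b)$ is the $i$-th literal of clause $j$ |
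| $\mathsf{lit}(x,b)$ | $b$ | move to $\mathsf{var}(x)$ |
| $\mathsf{var}(x)$ | 0 | one action, with outcomes $\mathsf{val}(x,0)$ and $\mathsf{val}(x,1)$ |
| $\mathsf{val}(x,b')$ | $b'$ | move to $\mathsf{sel}(\varepsilon)$ |

The name of each kind of state is also a fluent, true exactly in the states of that kind. Every trace splits into infinitely many *rounds*, each leading from $\mathsf{sel}(\varepsilon)$ back to it.

A *lie* is an action $\mathit{report}_g$ where $g$ differs from the preceding first coin $y$. A *clash* is a segment $\mathsf{lit}(x,b)\,\mathsf{var}(x)\,\mathsf{val}(x,b')$ with $b'\neq b$. Reading off the distances in the table gives:

$$\text{a trace satisfies }\varphi\iff\text{it contains a clash that is not preceded by a lie.}\tag{2}$$

**Proposition 16.** Some policy solves $(\mathcal D_\Psi,\varphi)$ under state-action fairness if and only if $\Psi$ is satisfiable.

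*Proof.* Suppose that an assignment $\alpha$ satisfies $\Psi$. Let the agent never lie and always pick a literal that is true under $\alpha$. In any resulting trace, some state $\mathsf{var}(x)$ is visited infinitely often, and it is always entered from $\mathsf{lit}(x,\alpha(x))$. If the trace is fair, the outcome $\mathsf{val}(x,1-\alpha(x))$ occurs. This is a clash, so $\varphi$ holds by (2).

Now suppose that $\Psi$ is unsatisfiable, and fix any policy. We construct a fair trace of this policy that violates $\varphi$. The environment keeps a bit $\nu(x)$ for each variable $x$. It also keeps a bit $\mu(u,d)$ for each string $u$ of length less than $m$ and each $d\in\{0,1\}$. All these bits are initially 0.

At the start of a round, it chooses a clause $j$ falsified by the assignment $x\mapsto1-\nu(x)$. Every literal $(x,b)$ of this clause has $b=\nu(x)$. During the round it acts as follows.

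- At $\mathsf{sel}(u)$ with $|u|<m$, let $d$ be bit number $|u|+1$ of $j$. It chooses the first coin $y=\mu(u,d)$ and, at $\mathsf{mid}(u)$, the second coin $y'=y\oplus d$. It then flips $\mu(u,d)$.
- At $\mathsf{var}(x)$, it chooses the outcome $\mathsf{val}(x,\nu(x))$. It then flips $\nu(x)$.

These rules apply whether or not the agent lies.

The resulting trace is fair. The outcomes at each state $\mathsf{var}(x)$ alternate. If $\mathsf{sel}(u)$, or equivalently $\mathsf{mid}(u)$, is visited infinitely often, then some value of $d$ is used there infinitely often. Along those visits both coins alternate. All other actions are deterministic.

In a round without a lie, every appended bit is $g\oplus y'=y\oplus y\oplus d=d$. The round therefore reaches $\mathsf{sel}(j)$. Whichever literal $(x,b)$ the agent picks, the outcome at $\mathsf{var}(x)$ is $\nu(x)=b$. Hence every clash is preceded by a lie in the same round, and $\varphi$ fails by (2). ∎

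*Proof of Thm. 14.* The explicit domain $\mathcal D_\Psi$ is computable in polynomial time, which gives NP-hardness.

For compact domains we use SUCCINCT 3SAT, which is NEXPTIME-complete [10]. Its input consists of Boolean circuits $C_1,C_2,C_3$, where $C_i$ maps a clause index $j$ to the binary encoding of the $i$-th literal of clause $j$. The question is whether the described formula is satisfiable.

App. A constructs from these circuits, in polynomial time, a compact domain that equals $\mathcal D_\Psi$ except that each $\mathit{pick}_i$ transition is replaced by a forced deterministic path. The fluents $\mathsf{fst}$ and $\mathsf{lit}$ are false inside these paths. The paths affect neither fairness nor (2), so Prop. 16 applies. ∎

### 5.2 Monitors of Depth at Most Two

Ex. 2 shows that fairness in the domain and fairness in the product differ already at depth 2. The problem nevertheless remains tractable, because Even's cores are easy to recognize.

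On the product graph, declare an edge set $I$ good for Odd if and only if

- $\gamma(V(I))\notin\mathcal F$, and
- whenever $V(I)$ contains a vertex over $(s,a)$, the set $I$ contains an edge over $(s,a,s')$ for every $s'\in T(s,a)$.

Then Even wins from the initial vertex exactly when the planning problem is solvable.

**Lemma 17.** Let $M$ have depth at most 2, and let $X$ be a subgame of the product. Every strongly connected Even-template $H=(U,E')$ in $X$ whose edge set is good for Even is a core.

*Proof.* We must show that $H$ is winning. At each of its vertices, let Even take the edges of $H$ in cyclic order. Suppose that Odd wins a resulting play $\pi$ in $H$, and put $I=\mathrm{Inf}(\pi)$.

We claim that $V(I)$ is closed under the edges of $H$. At Even's vertices this follows from the strategy. Let $(v,w)\in E'$ lie over $(s,a,s')$, with $v\in V(I)$. Since $I$ is good for Odd, it contains an edge over the same transition. By Lem. 5(2), that edge also ends in $w$. Hence $w\in V(I)$.

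As $H$ is strongly connected, $V(I)=U$. The set $E'$ contains $I$ and has the same sources, so it is good for Odd as well. This is a contradiction. ∎

*Proof of Thm. 15(1).* Regard $G[X]$ as a Markov decision process in which Odd moves at random. Its end components are exactly the strongly connected Even-templates in $X$. The maximal end components that avoid a given vertex set are computable in polynomial time [3, Sec. 10.6]. We run two kinds of tests.

1. For each $D\in\mathcal F$, avoid the vertices that have a colour outside $D$. Look for a maximal end component with colour set $D$.
2. For each transition $(s,a,s')$, avoid the vertices that have an edge of $G[X]$ over it. Look for a maximal end component with a vertex over $(s,a)$.

A component found by either test has an edge set that is good for Even. By Lem. 17 it is a core.

Conversely, consider any Even-core. If its colour set is in $\mathcal F$, it lies in a component found by the first test. Otherwise it contains a vertex over some $(s,a)$ but no edge over some transition $(s,a,s')$. Since its Odd vertices keep all their edges of $G[X]$, it lies in a component found by the second test.

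Start with $X=V$, and remove the Even-attractor of a core for as long as one is found. When none is found, $W_{\rm Even}(X)=\emptyset$ by Thm. 4. By (G3), the removed vertices form Even's winning region. With $k$ colours, this takes time $2^k$ times a polynomial in the size of the product, which gives both bounds. ∎

### 5.3 Monitors of Larger Depth

*Proof of Thm. 15(2).* By Def. 1, some SCC $K$ of $M$ contains two paths
$$q_0\xrightarrow{\sigma_1\sigma_2}r_0,\qquad q_1\xrightarrow{\sigma_1\sigma_2}r_1,\qquad r_0\neq r_1.$$
We let these paths carry the bit that $\mathcal D_\Psi$ forgets. After renaming, the fluents read by $M$ are distinct from those of $\mathcal D_\Psi$. Give the label $\sigma_2$ to all $\mathsf{snd}$ and $\mathsf{val}$ states, and the label $\sigma_1$ to all others.

To every transition that does not leave a $\mathsf{mid}$ or $\mathsf{var}$ state, assign two states of $K$.

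- Its *expected* state is $r_g$ if its action is $\mathit{report}_g$. It is $r_{b'}$ if the transition leaves $\mathsf{val}(x,b')$, and $\delta(q_0,\sigma_1)$ otherwise.
- Its *required* state is $q_y$ if the transition leaves $\mathsf{fst}(u,y)$. It is $q_b$ if the transition leaves $\mathsf{lit}(x,b)$, and $q_0$ otherwise.

Subdivide each such transition by a forced deterministic path whose inner labels lead $M$ from the expected state to the required state. Such a word exists because $K$ is strongly connected. Also add an initial path that leads $M$ from $q_{\rm init}$ to $q_0$. None of this affects fairness.

All these paths have constant length, with one exception in the compact case. There, the path for $\mathit{pick}_i$ is padded with repetitions of a cycle in $K$, so that it is long enough for the circuit evaluation of App. A.

By induction along a trace, the expected state is the actual monitor state as long as there has been no lie and no clash. Up to and including the first such event, the monitor is therefore in $r_y$ at a $\mathsf{snd}$ state with first coin $y$. It is in $r_b$ at a $\mathsf{val}$ state reached from $\mathsf{lit}(x,b)$. Writing $q$ for the current monitor state, put
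$$\beta_{\rm lie}:=\bigvee_{g}(\mathit{report}_g\wedge q\neq r_g),\qquad
\beta_{\rm clash}:=\mathsf{val}\wedge\big((p\wedge q=r_0)\vee(\neg p\wedge q=r_1)\big).$$
Up to and including the first event, these formulas detect exactly the lies and the clashes. So the fixed $M$-goal $\neg\beta_{\rm lie}\ \mathsf U\ \beta_{\rm clash}$ satisfies (2) in place of $\varphi$. The proof of Prop. 16 uses only this property of the goal, and both lower bounds follow. ∎

## A Appendix: The Compact Domain

We may assume that the circuits $C_1,C_2,C_3$ have fan-in at most two and that variable names have $m$ bits.

**Fluents.** Besides $p$, we use

- one fluent for each kind of state and one for each value of $|u|$,
- an $m$-bit register for $u$ and another for $x$,
- one fluent for $y'$,
- one fluent for each gate, and
- one fluent for each step of the evaluation described below.

The bits $y,g,b,b'$ are stored only in $p$. Every fluent that is not needed for the parameters of the current state is kept false.

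**Actions other than the choice of a literal.** Once the kind of state and $|u|$ are given, each of these rows of the table inspects a constant number of fluents and writes constants. It is therefore implemented by a constant number of actions for each value of $|u|$. For a forced move, these actions have mutually exclusive preconditions. A toss is an action with two alternative effects.

Each $\mathit{report}_g$ is a single action with precondition $\mathsf{snd}$. It changes the kind to $\mathsf{rep}$ and sets $p$ to $g$. The moves into $\mathsf{mid}(u)$ and $\mathsf{var}(x)$ reset $p$. The move back to $\mathsf{sel}(\varepsilon)$ resets $p$ and the register for $x$.

**Choosing a literal.** The action $\mathit{pick}_i$ starts a forced sequence with one step for each gate of $C_i$, in topological order. A step has one action for each valuation of the inputs of its gate, and that action writes the value of the gate. Another $m$ steps copy the computed variable name into the register for $x$. The last step copies the sign into $p$, changes the kind to $\mathsf{lit}$, and resets the clause index and all auxiliary fluents.

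Consequently, $\mathsf{var}(x)$ is a single state that retains nothing about the clause, the position of the literal, or its sign. Likewise, $\mathsf{mid}(u)$ retains nothing about the first coin. The reachable states form $\mathcal D_\Psi$ with its $\mathit{pick}_i$ transitions subdivided by forced deterministic paths. The numbers of fluents and actions are polynomial in $m$ and the size of the circuits, as required for Thm. 14.
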